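\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator\dom{d}
\DeclareMathOperator\ran{r}
\DeclareMathOperator\mx{M}
\DeclareMathOperator\irr{Irr}
\DeclareMathOperator\GL{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Self-injective groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steinberg algebras; ample groupoids; self-injective rings; extremally disconnected spaces}
\subjclass[2020]{16D50, 16S99, 22A22, 54G05}

\begin{abstract}
We determine when the Steinberg algebra of an ample groupoid is self-injective. The answer was known for groups, and has recently been found for infinite coefficient rings. We settle the remaining case of finite coefficient rings, with no Hausdorff or countability assumption. For a Hausdorff groupoid with infinite compact unit space, the algebra is self-injective exactly when the ring is finite and quasi-Frobenius, the groupoid is compact and the unit space is extremally disconnected. In general the answer also involves the characters of the groups which make up the closure of the unit space, and compactness can fail: we construct a non-compact groupoid whose algebra over $\mathbb F_3$ is a countable product of fields.
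\end{abstract}
\maketitle

\section{Introduction}

The \textit{Steinberg algebra} $RG$ of an ample groupoid $G$ over a ring $R$ is the convolution algebra spanned by the characteristic functions of the compact open bisections of $G$ \cite{Ste10,CFST14}. Group rings, inverse semigroup algebras and Leavitt path algebras all arise in this way, as do rings of locally constant functions. One would therefore like to read ring-theoretic properties of $RG$ from $R$ and $G$. Here we do so for self-injectivity.

The two extreme cases are classical, and they point in different directions. If $G$ is a group then $RG$ is left self-injective if and only if $R$ is left self-injective and $G$ is finite, by results of Connell \cite{Con63} and Renault \cite{Ren71}. If $G$ consists only of units, forming an infinite compact space, and $R$ is a field, then Pierce \cite{Pie67} showed that $RG$ is self-injective if and only if $R$ is finite and the space is extremally disconnected. Over a finite ring, then, self-injectivity does not force $G$ to be finite.

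The general problem was recently taken up by Buhphang, Clark, Goswami and Steinberg \cite{BCGS26}. They prove that Renault's theorem extends unchanged to groupoids with compact unit space when $R$ is \textit{infinite} \cite[Theorem 4.7]{BCGS26}, and they treat the noetherian case when $R$ is commutative \cite[Theorem 3.5]{BCGS26}. For arbitrary $R$ they obtain a necessary condition, namely that the unit space of a Hausdorff $G$ be extremally disconnected \cite[Proposition 4.11]{BCGS26}. This leaves the classification over finite rings, which are the only rings over which an infinite example with compact unit space can exist.

We give this classification for all ample groupoids. If $G$ is Hausdorff with infinite compact unit space, then $RG$ is left self-injective if and only if $R$ is a finite quasi-Frobenius ring, $G$ is compact and the unit space is extremally disconnected. If $G$ is not Hausdorff then the closure of the unit space has to be taken into account. It must be a bundle of finite groups of finite index in $G$, the orders of these groups must be bounded and invertible in $R$, and their irreducible characters must form a compact extremally disconnected space. One might expect these conditions still to force $G$ to be compact. They do not, as we show using a space constructed by van Douwen \cite{vD93}.

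The article is organised as follows. Section~\ref{sec_prelim} fixes notation for groupoids and their algebras. Section~\ref{sec_systems} expresses self-injectivity in terms of linear equations and gives two sources of self-injective rings. Section~\ref{sec_units} finds the restrictions which self-injectivity places on the unit space and the isotropy groups. Section~\ref{sec_closure} reduces the problem to bundles of finite groups, and Section~\ref{sec_bundles} solves it for these. Section~\ref{sec_main} assembles the classification (Theorem~\ref{thm_main}) and extends it to non-compact unit spaces. Section~\ref{sec_examples} contains the non-Hausdorff examples, and Section~\ref{sec_remarks} raises some further questions.

\section{Preliminaries}
\label{sec_prelim}

Throughout, $R$ is a non-zero ring with identity, not necessarily commutative. Compact spaces are not assumed to be Hausdorff. A space is \textit{extremally disconnected} if the closure of each open set is open, or equivalently if the interior of each closed set is closed. We write $C(Y,R)$ for the ring of locally constant functions $Y\to R$.

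Let $G$ be a groupoid with non-empty unit space $X$ and with domain and range maps $\dom,\ran\colon G\to X$. For $x\in X$ we put $G^x=\ran^{-1}(x)$, and we write $G^x_x$ for the isotropy group at $x$. By a \textit{bisection} of a topological groupoid we shall always mean a compact open set on which $\dom$ and $\ran$ are injective. We assume that $G$ is \textit{ample}: $X$ is Hausdorff, $\dom$ is a local homeomorphism, and the bisections form a basis for the topology. Then $X$ is open in $G$, and it is closed if and only if $G$ is Hausdorff. Products, inverses and relatively clopen subsets of bisections are bisections. By repeated splitting, any infinite subset of $X$ contains an infinite sequence of points with pairwise disjoint clopen neighbourhoods.

The algebra $RG$ is the $R$-span of the characteristic functions $1_B$ of the bisections, with product
\begin{equation}
(ab)(\gamma)=\sum_{\alpha\beta=\gamma}a(\alpha)b(\beta).
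\end{equation}
Thus $1_B1_C=1_{BC}$, and for compact open $U\subseteq X$ the product $1_Ua$ is the restriction of $a$ to $\ran^{-1}(U)$. If $X$ is compact then $RG$ has identity $1_X$, and we identify $R$ with $R1_X$.

\begin{proposition}
\label{prop_basic}
The following hold for all $a\in RG$.
\begin{enumerate}
\item[(P1)] The function $a$ takes finitely many values, and the number of points of $G^x$ at which it is non-zero is bounded independently of $x$.
\item[(P2)] If $a$ vanishes on $G^x$ then $1_Ua=0$ for some compact open neighbourhood $U$ of $x$.
\item[(P3)] The function $\varepsilon(a)\colon x\mapsto\sum_{\gamma\in G^x}a(\gamma)$ is locally constant on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $a=\sum_is_i1_{B_i}$. Each $B_i$ meets each $G^x$ at most once, which gives (P1), and $\varepsilon(1_{B_i})=1_{\ran(B_i)}$, which gives (P3). For (P2), take $U$ so small that $UB_i=\emptyset$ whenever $B_i$ misses $G^x$, and $UB_i=UB_j$ whenever $B_i$ and $B_j$ contain the same point of $G^x$. The coefficients of the $B_i$ through a given $\gamma\in G^x$ sum to $a(\gamma)=0$, so $1_Ua=0$.
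\end{proof}

An ample groupoid $K$ with $\dom=\ran$ is called a \textit{bundle of groups}, and we write $K_x$ for its fibre at $x$. Suppose that $K_x$ is finite. A \textit{chart} at $x$ consists of a compact open neighbourhood $U$ of $x$ and bisections $B_h$, for $h\in K_x$, such that
\begin{equation}
h\in B_h,\qquad\dom(B_h)=U\qquad\text{and}\qquad B_hB_{h'}=B_{hh'}.
\end{equation}
To obtain a chart, take any bisections through the points of $K_x$ and restrict them to a sufficiently small $U$. A chart may always be restricted further. For each $y\in U$ it determines a homomorphism $\phi_y\colon K_x\to K_y$, which sends $h$ to the point of $B_h$ over $y$.

\section{Linear systems and self-injective rings}
\label{sec_systems}

In this section we recall the equational form of self-injectivity and use it to prove two facts which will be needed later. Consider a possibly infinite system
\begin{equation}
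\sum_jc_{ij}z_j=t_i\qquad(i\in I)
\end{equation}
over a ring $S$, in which each equation involves finitely many unknowns $z_j$. We call it \textit{consistent} if $\sum_ib_it_i=0$ for every finitely supported family $(b_i)$ in $S$ with $\sum_ib_ic_{ij}=0$ for all $j$. This says that sending the $i$th row of coefficients to $t_i$ defines a homomorphism from a submodule of a free left module to $S$. Hence $S$ is left self-injective if and only if every consistent system has a solution, and by Baer's criterion it is enough to consider one unknown. A system is certainly consistent if it is \textit{finitely solvable}, that is, if each finite subsystem has a solution.

Left self-injectivity is Morita invariant, and a finite product of rings has the property if and only if each factor does. A finite ring is left self-injective if and only if it is right self-injective, and it is then called \textit{quasi-Frobenius} \cite[\S15]{Lam99}. The next result is a standard property of Frobenius extensions (see \cite{Kad99}).

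\begin{proposition}
\label{prop_transfer}
Let $S$ be a subring of a ring $A$, and let $E\colon A\to S$ be an $S$-bimodule map with $E(1)=1$. Suppose that there are finitely many $u_l,v_l\in A$ with
\begin{equation}
\label{eq_frobenius}
a=\sum_lu_lE(v_la)=\sum_lE(au_l)v_l
\end{equation}
for all $a\in A$. Then $A$ is left self-injective if and only if $S$ is.
\end{proposition}

\begin{proof}
Suppose that $A$ is left self-injective, and let $c_iz=t_i$ be a consistent system over $S$. If $\sum_ib_ic_i=0$ with $b_i\in A$ then $\sum_iE(v_lb_i)c_i=0$, and so $\sum_iE(v_lb_i)t_i=0$, for each $l$. By \eqref{eq_frobenius} we obtain $\sum_ib_it_i=0$. The system therefore has a solution $a\in A$, and $E(a)$ is a solution in $S$.

Now suppose that $S$ is left self-injective, and let $\theta\colon I\to A$ be a homomorphism from a left ideal of $A$. Extend $E\theta$ to a left $S$-linear map $\lambda\colon A\to S$ and put $z=\sum_lu_l\lambda(v_l)$. For $c\in I$, the two parts of \eqref{eq_frobenius} give
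\begin{equation}
cz=\sum_{l,m}u_mE(v_mcu_l)\lambda(v_l)=\sum_mu_m\lambda(v_mc)=\sum_mu_mE\bigl(v_m\theta(c)\bigr)=\theta(c).
\end{equation}
Hence $A$ is left self-injective.
\end{proof}

When $R$ is a field, the following is one half of Pierce's theorem.

\begin{proposition}
\label{prop_pierce}
If $R$ is a finite quasi-Frobenius ring and $Y$ is a compact Hausdorff extremally disconnected space then $C(Y,R)$ is left self-injective.
\end{proposition}

\begin{proof}
Let $c_iz=t_i$ be a consistent system over $C(Y,R)$, and let $y\in Y$. A relation $\sum_ib_ic_i(y)=0$ with $b_i\in R$ persists on a clopen neighbourhood $V$ of $y$, so $\sum_ib_i1_Vt_i=0$. Thus the system $c_i(y)z=t_i(y)$ is consistent over $R$, and has a solution. It follows that the closed sets
\begin{equation}
Y_s=\{y\in Y:c_i(y)s=t_i(y)\text{ for all }i\}\qquad(s\in R)
\end{equation}
cover $Y$. There are finitely many of them, so the union of their interiors is dense. These interiors are clopen, and so they cover $Y$. Refining them to a clopen partition, we obtain a locally constant function $z$ with $y\in Y_{z(y)}$ for all $y$. This solves the system.
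\end{proof}

\section{Unit spaces and isotropy groups}
\label{sec_units}

Throughout this section $X$ is compact and $RG$ is left self-injective. If the $U_i\subseteq X$ are pairwise disjoint clopen sets and $a_i\in RG$, then the system
\begin{equation}
\label{eq_glue}
1_{U_i}z=1_{U_i}a_i\qquad(i\in I)
\end{equation}
is finitely solvable, and therefore solvable. The finiteness assertion of the next proposition, and the assertion about $X$ when $G$ is Hausdorff, are due to Buhphang, Clark, Goswami and Steinberg \cite[Theorem 4.7 and Proposition 4.11]{BCGS26}. We include the short proofs.

\begin{proposition}
\label{prop_units}
The ring $R$ is left self-injective, the space $X$ is extremally disconnected, and at least one of $R$ and $X$ is finite.
\end{proposition}

\begin{proof}
For $b\in RG$ and $c\in R$ we have $(bc)(\gamma)=b(\gamma)c$. A consistent system over $R$ therefore remains consistent over $RG$, and evaluating a solution at any unit gives a solution in $R$.

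Let $O\subseteq X$ be open. Consider the equations $1_Vz=1_V$ for all clopen $V\subseteq O$, together with $1_Vz=0$ for all clopen $V$ disjoint from $O$. This system is finitely solvable, so it has a solution $a$. The locally constant function $\varepsilon(a)$ equals $1$ on $O$, and hence on $\overline O$, while it equals $0$ outside $\overline O$. Thus $\overline O$ is open.

If $R$ and $X$ are both infinite, choose disjoint non-empty clopen sets $U_1,U_2,\dotsc$ and distinct elements $a_1,a_2,\dotsc$ of $R$. A solution of \eqref{eq_glue} then takes infinitely many values, contrary to (P1).
\end{proof}

We turn to the isotropy groups. Renault's theorem does not apply to them directly, since the group ring at a non-isolated unit is not a direct factor of $RG$. Instead we use a counting argument of a kind familiar from the theory of algebraically compact rings (compare \cite{Zim82}). We need Woods's theorem \cite{Woo71} that a group $\Gamma$ is finite if $R\Gamma$ is left perfect, that is, if $R\Gamma$ satisfies the descending chain condition on principal right ideals.

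\begin{theorem}
\label{thm_bounded}
If $X$ is infinite then the sets $G^x$ are finite and of bounded size.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop_units} the ring $R$ is finite. We first show that each $G_x^x$ is finite, for which it is enough to show that every countable subgroup $\Gamma$ is finite.

Choose a bisection $B_h$ through each $h\in\Gamma$, and for $c=\sum s_hh\in R\Gamma$ put $\tilde c=\sum s_h1_{B_h}$. Since $h$ is the only point of $B_h$ with range $x$, we have
\begin{equation}
\label{eq_restrict}
(\tilde ca)|_\Gamma=c\,(a|_\Gamma)
\end{equation}
in $R\Gamma$ for all $a\in RG$. Suppose that $R\Gamma$ has a strictly descending chain of right ideals $p_nR\Gamma$, where $p_0=1$ and $p_{n+1}=p_nc_n$. For any sequence $\delta_0,\delta_1,\dotsc$ of zeroes and ones, the system
\begin{equation}
z_n-\tilde c_nz_{n+1}=\delta_n\qquad(n\geq0)
\end{equation}
is finitely solvable by back substitution, so it has a solution in $RG$. By \eqref{eq_restrict}, this solution satisfies
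\begin{equation}
z_0|_\Gamma\in\delta_0p_0+\dots+\delta_np_n+p_{n+1}R\Gamma
\end{equation}
for every $n$. As $p_n\notin p_{n+1}R\Gamma$, different sequences give different elements $z_0|_\Gamma$. This is impossible because $R\Gamma$ is countable. Hence $\Gamma$ is finite by Woods's theorem.

Now suppose that no integer bounds the sizes of the $G^x$. If some $G^x$ is infinite then, since $G_x^x$ is finite, the orbit of $x$ is infinite, and $G^y$ is infinite for each $y$ in this orbit. So in any case there are distinct units $x_1,x_2,\dotsc$ with $\lvert G^{x_n}\rvert\geq n$. Passing to a subsequence, we may assume that they have disjoint clopen neighbourhoods $U_n$. Let $a_n$ be the sum of the characteristic functions of $n$ bisections through distinct points of $G^{x_n}$. A solution of \eqref{eq_glue} is non-zero at $n$ points of $G^{x_n}$ for every $n$, contrary to (P1).
\end{proof}

\section{The closure of the unit space}
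\label{sec_closure}

In this section $X$ is compact and extremally disconnected, and $K$ denotes the closure of $X$ in $G$. We show that the self-injectivity of $RG$ is decided by $RK$ and by the index of $K$ in $G$. The same subgroupoid is used in the study of groupoid C*-algebras in \cite{KKLRU21}.

\begin{proposition}
\label{prop_closure}
The set $K$ is a clopen subgroupoid of $G$ and is a bundle of groups.
\end{proposition}

\begin{proof}
Since $X$ is Hausdorff, $\dom$ and $\ran$ agree on $K$. Any bisection $B$ is homeomorphic to $\dom(B)$, and so is extremally disconnected. Now $B\cap K$ is the closure in $B$ of the open set $B\cap X$, so it is open. Hence $K$ is open. It is clearly closed under inversion.

If $B\subseteq K$ is a bisection then $B\cap X$ is a dense open subset of $\dom(B)$. Given $\beta,\gamma\in K$ over the same unit, choose bisections $B,C\subseteq K$ through them with the same domain $U$. Then $B\cap C\cap X$ is dense in $U$ and is contained in $BC$. Thus $BC\cap X$ is dense in $BC$, and $\beta\gamma\in K$.
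\end{proof}

For a bisection $B$ of $G$, the set $BK$ is the inverse image of $K$ under the continuous map $\gamma\mapsto B^{-1}\gamma$ on $\ran^{-1}(\ran(B))$. It is therefore clopen.

\begin{definition}
We say that $K$ has \textit{finite index} in $G$ if $G=B_1K\cup\dots\cup B_nK$ for some bisections $B_1,\dotsc,B_n$.
\end{definition}

Replacing each $B_l$ by $B_l\setminus(B_1K\cup\dots\cup B_{l-1}K)$, we may assume that this union is disjoint.

\begin{theorem}
\label{thm_reduction}
Suppose that $X$ is infinite. Then $RG$ is left self-injective if and only if $K$ has finite index in $G$ and $RK$ is left self-injective.
\end{theorem}

\begin{proof}
Suppose first that $G$ is the disjoint union of the sets $B_lK$. Since $K$ is a clopen subgroupoid, $RK$ is a subring of $RG$, and restriction to $K$ is an $RK$-bimodule map $E\colon RG\to RK$ with $E(1)=1$. Put $u_l=1_{B_l}$ and $v_l=1_{B_l^{-1}}$. Then $u_lE(v_la)$ is the restriction of $a$ to $B_lK$, and $E(au_l)v_l$ is its restriction to $(B_lK)^{-1}$. Hence \eqref{eq_frobenius} holds, and by Proposition~\ref{prop_transfer} the ring $RG$ is left self-injective if and only if $RK$ is.

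It remains to show that $K$ has finite index whenever $RG$ is left self-injective. Fix $x\in X$. By Theorem~\ref{thm_bounded} the set $G^x$ is finite. Choose a bisection $B_\gamma$ through each $\gamma\in G^x$, and let $L$ be the union of the sets $B_\gamma K$, which is clopen. Take a maximal family of non-empty bisections $D_i\subseteq G\setminus L$ with pairwise disjoint ranges. By \eqref{eq_glue} there is $a\in RG$ with $1_{\ran(D_i)}a=1_{D_i}$ for all $i$.

The element $a-\sum_{\gamma\in G^x}a(\gamma)1_{B_\gamma}$ vanishes on $G^x$. By (P2), there is therefore a clopen neighbourhood $U$ of $x$ such that $1_Ua$ vanishes outside $L$. Since $a$ equals $1$ on each $D_i$, the set $U$ misses every $\ran(D_i)$. By maximality, the open set $\ran^{-1}(U)\setminus L$ must be empty. Finitely many such sets $U$ cover $X$, so $K$ has finite index.
\end{proof}

The following proposition shows that the failure of $G$ to be Hausdorff restricts the characteristic of $R$.

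\begin{proposition}
\label{prop_invertible}
If $X$ is infinite and $RG$ is left self-injective then $\lvert K_x\rvert$ is invertible in $R$ for all $x\in X$.
\end{proposition}

\begin{proof}
The group $K_x$ is finite by Theorem~\ref{thm_bounded}, so there is a chart $(U,B_h)$ for $K$ at $x$. The set $O=\bigcap_h(B_h\cap X)$ is open and dense in $U$. Consider the system
\begin{equation}
1_Vz=1_V\quad(V\subseteq O\text{ clopen}),\qquad(1_{B_h}-1_U)z=0\quad(h\in K_x).
\end{equation}
Any finite subsystem is solved by $1_V$ for a sufficiently large clopen $V\subseteq O$, so there is a solution $a$. The first set of equations gives $\varepsilon(a)=1$ on $O$, and hence $\varepsilon(a)(x)=1$ by (P3). The second shows that $a$ is constant on the orbits of the free action of $K_x$ on $G^x$. Therefore $1=\varepsilon(a)(x)\in\lvert K_x\rvert R$.
\end{proof}

\section{Bundles of finite groups}
\label{sec_bundles}

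Throughout this section $K$ is a bundle of groups with compact unit space $X$, and $N$ is a positive integer divisible by the order of every fibre. We write $\irr(\Gamma)$ for the set of irreducible complex characters of a finite group $\Gamma$.

\begin{definition}
The \textit{character space} of $K$ is the set
\begin{equation}
\widehat K=\{(x,\chi):x\in X\text{ and }\chi\in\irr(K_x)\}
\end{equation}
with the coarsest topology for which the function $\widehat B$ is locally constant for every bisection $B$. Here $\widehat B(x,\chi)=\chi(\beta)$ if $B$ contains a point $\beta$ over $x$, and $\widehat B(x,\chi)=0$ otherwise.
\end{definition}

The projection $\pi\colon\widehat K\to X$ is continuous, and $\widehat K$ is Hausdorff. Given a chart at $x$ with domain $U$, and $\chi\in\irr(K_x)$, put
\begin{equation}
\label{eq_nbhd}
W_\chi=\{(y,\psi)\in\widehat K:y\in U\text{ and }\psi\circ\phi_y=\chi\}.
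\end{equation}
This is the set on which $\widehat{B_h}=\chi(h)$ for all $h\in K_x$, so it is a clopen neighbourhood of $(x,\chi)$.

We need some representation theory in characteristic prime to the group order \cite[\S\S15.5 and 18.1]{Ser77}. Let $p$ be a prime not dividing $N$, let $\zeta$ be a primitive $N$th root of unity, and let $\mathfrak p$ be a prime of $\mathbb Z[\zeta]$ over $p$. The ring $k=\mathbb Z[\zeta]/\mathfrak p^\ell$ is local and free over $\mathbb Z/p^\ell\mathbb Z$, and $k/pk$ is a field containing all $N$th roots of unity. If $\lvert\Gamma\rvert$ divides $N$ then each complex character $\chi$ of $\Gamma$ is \textit{afforded} by a representation $\Gamma\to\GL_{\chi(1)}(k)$, in the sense that the reduction modulo $p$ has Brauer character $\chi$. This representation is unique up to conjugacy. Those affording the irreducible characters together give an isomorphism
\begin{equation}
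\label{eq_wedderburn}
S\Gamma\cong\prod_{\chi\in\irr(\Gamma)}\mx_{\chi(1)}(S)
\end{equation}
for $S=k$, and hence for every $k$-algebra $S$.

\begin{proposition}
\label{prop_split}
Suppose that $R$ is a $k$-algebra and that $\widehat K$ is compact. Then each $x\in X$ has a chart for which
\begin{equation}
1_URK\cong\prod_{\chi\in\irr(K_x)}\mx_{\chi(1)}\bigl(C(W_\chi,R)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Start with any chart at $x$. The set $\pi^{-1}(U)\setminus\bigcup_\chi W_\chi$ is compact and has no point over $x$. After restricting the chart we may therefore assume that $\pi^{-1}(U)$ is the disjoint union of the $W_\chi$.

Fix a representation $\rho_\chi$ over $k$ affording each $\chi\in\irr(K_x)$. For $(y,\psi)\in W_\chi$ there is a representation $\rho_{y,\psi}$ of $K_y$ which affords $\psi$ and satisfies $\rho_{y,\psi}\circ\phi_y=\rho_\chi$, since any representation affording $\psi$ can be conjugated to one of this kind. It is unique, because by \eqref{eq_wedderburn} only scalar matrices commute with the image of $\rho_\chi$. For $a\in1_URK$ define a matrix-valued function on $\pi^{-1}(U)$ by
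\begin{equation}
\Phi(a)(y,\psi)=\sum_{\kappa\in K_y}a(\kappa)\rho_{y,\psi}(\kappa).
\end{equation}
Over each $y$ this is restriction to $K_y$ followed by the isomorphism \eqref{eq_wedderburn}. Thus $\Phi$ is an injective ring homomorphism, and $\Phi(a)$ can be prescribed arbitrarily over any one point of $U$.

We claim that $\Phi(a)$ is locally constant. Let $(y,\psi)\in W_\chi$, and take a chart at $y$ with domain $V\subseteq U$ and homomorphisms $\phi'_w\colon K_y\to K_w$. Using (P2), choose $V$ so small that, for all $w\in V$, we have $\phi_w=\phi'_w\circ\phi_y$ and $a|_{K_w}$ is the image of $a|_{K_y}$ under the linear extension of $\phi'_w$. Let $(w,\eta)$ lie in the neighbourhood \eqref{eq_nbhd} of $(y,\psi)$ given by this chart. Then $(w,\eta)\in W_\chi$. Moreover $\rho_{w,\eta}\circ\phi'_w$ affords $\psi$, and its composite with $\phi_y$ is $\rho_\chi$. By uniqueness it equals $\rho_{y,\psi}$. Hence $\Phi(a)(w,\eta)=\Phi(a)(y,\psi)$, as claimed.

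Finally, let $f$ be a function on $\pi^{-1}(U)$ which restricts to a locally constant function $W_\chi\to\mx_{\chi(1)}(R)$ for each $\chi$. Given $y\in U$, choose $a$ such that $\Phi(a)$ and $f$ agree over $y$. The set on which they differ is compact, so they agree over a clopen neighbourhood of $y$. Patching along a finite clopen partition of $U$ shows that $f$ is in the image of $\Phi$.
\end{proof}

For the converse we use two facts about von Neumann regular rings. The first is Utumi's theorem that a left self-injective ring modulo its Jacobson radical is regular and left self-injective \cite[Theorem 13.1]{Lam99}. The second is that a regular left self-injective ring whose nilpotent elements have bounded index is a finite product of full matrix rings over abelian regular rings \cite[Theorem 7.20]{Goo91}.

\begin{theorem}
\label{thm_bundle}
Let $R$ be a finite quasi-Frobenius ring in which $N$ is invertible. Then $RK$ is left self-injective if and only if $\widehat K$ is compact and extremally disconnected.
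\end{theorem}

\begin{proof}
Splitting $R$ as a product, we may assume that it has characteristic $p^\ell$, where $p$ does not divide $N$. Choose a linear map $\lambda\colon k\to\mathbb Z/p^\ell\mathbb Z$ with $\lambda(1)=1$. The form $(s,t)\mapsto\lambda(st)$ is non-degenerate modulo $p$, because $k/pk$ is a field, so it has a pair of dual bases. Hence Proposition~\ref{prop_transfer} applies to $S\subseteq S\otimes k$ for every $\mathbb Z/p^\ell\mathbb Z$-algebra $S$. Taking $S=R$ and $S=RK$, we see that we may replace $R$ by $R\otimes k$. So we assume that $R$ is a $k$-algebra.

Suppose that $\widehat K$ is compact and extremally disconnected. Then so are its clopen subsets $W_\chi$. By Propositions~\ref{prop_pierce} and~\ref{prop_split}, each $x$ has a clopen neighbourhood $U$ with $1_URK$ left self-injective. The idempotents $1_U$ are central, so $RK$ is a finite product of direct factors of such rings, and is left self-injective.

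Now suppose that $RK$ is left self-injective. The quotient $\bar R$ of $R$ by its radical is a product of matrix rings over finite fields $F$, each containing $k/pk$. For such a field every $FK_x$ is semisimple. Given $a\in FK$, the equation $aba=a$ can therefore be solved over each point, then over a neighbourhood of it by (P2), and then over $X$ by patching. Thus $FK$ is regular, and so is $\bar RK$. The surjection $RK\to\bar RK$ has nilpotent kernel, which must then be the radical of $RK$. By Utumi's theorem $\bar RK$ is left self-injective, and hence so is $FK$.

Fix one of the fields $F$. Each $FK_x$ has dimension at most $N$, so the nilpotent elements of $FK$ have index at most $N$. Therefore
\begin{equation}
FK\cong\prod_j\mx_{m_j}(S_j)
\end{equation}
for finitely many abelian regular left self-injective $F$-algebras $S_j$.

On a simple $FK$-module each $1_U$ acts as $0$ or $1$. Those acting as $1$ are the clopen neighbourhoods of a single point $x$, and by (P2) the action factors through $FK_x$. It follows from \eqref{eq_wedderburn} that the primitive ideals of $FK$ correspond bijectively to the points $(x,\chi)$ of $\widehat K$, with quotients $\mx_{\chi(1)}(F)$. The primitive quotients of an abelian regular ring are division rings, so those of $S_j$ are all equal to $F$. Thus $S_j$ is a subdirect product of copies of the finite field $F$. It is consequently spanned by its idempotents, and $S_j\cong C(Y_j,F)$ for a compact totally disconnected Hausdorff space $Y_j$. Proposition~\ref{prop_units}, applied to the groupoid whose only elements are the units $Y_j$, shows that $Y_j$ is extremally disconnected.

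Let $Y$ be the disjoint union of the $Y_j$. Its points also index the primitive ideals of $FK$, so we have a bijection $Y\to\widehat K$. For a bisection $B$, the element $1_B$ is a locally constant matrix-valued function on $Y$. Its value at the point corresponding to $(x,\chi)$ is either zero or a matrix of order dividing $N$, and $\widehat B(x,\chi)$ is accordingly zero or the sum of the complex lifts of the eigenvalues of this matrix. Hence $\widehat B$ is locally constant on $Y$. The bijection is thus a continuous map from a compact space to a Hausdorff space, and so is a homeomorphism.
\end{proof}

\section{Self-injective Steinberg algebras}
\label{sec_main}

We can now give the classification. If $X$ is finite then $G$ is discrete, and $RG$ is a finite product of matrix rings over the group rings $RG_x^x$. By the theorem of Connell and Renault, $RG$ is then left self-injective if and only if $R$ is left self-injective and $G$ is finite. The following theorem covers all other compact unit spaces.

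\begin{theorem}
\label{thm_main}
Let $G$ be an ample groupoid whose unit space $X$ is compact and infinite, and let $K$ be the closure of $X$ in $G$. Then $RG$ is left self-injective if and only if the following conditions hold.
\begin{enumerate}
\item[(S1)] The ring $R$ is finite and quasi-Frobenius.
\item[(S2)] The space $X$ is extremally disconnected, and $K$ has finite index in $G$.
\item[(S3)] The groups $K_x$ are finite, and their orders are bounded and invertible in $R$.
\item[(S4)] The character space $\widehat K$ is compact and extremally disconnected.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $RG$ is left self-injective. Proposition~\ref{prop_units} gives (S1) and the first part of (S2). Theorem~\ref{thm_reduction} gives the second part, and shows that $RK$ is left self-injective. Condition (S3) follows from Theorem~\ref{thm_bounded} and Proposition~\ref{prop_invertible}. Taking $N$ to be the least common multiple of the $\lvert K_x\rvert$, we obtain (S4) from Theorem~\ref{thm_bundle}.

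Conversely, if the four conditions hold then $RK$ is left self-injective by Theorem~\ref{thm_bundle}, and hence so is $RG$ by Theorem~\ref{thm_reduction}.
\end{proof}

Inversion in $G$ identifies $(RG)^{\mathrm{op}}$ with $R^{\mathrm{op}}G$, so the same conditions characterise right self-injectivity. If $G$ is Hausdorff then $K=X$ and $\widehat K\cong X$, and $K$ has finite index precisely when $G$ is compact.

\begin{corollary}
\label{cor_hausdorff}
Let $G$ be a Hausdorff ample groupoid whose unit space $X$ is compact and infinite. Then $RG$ is left self-injective if and only if $R$ is a finite quasi-Frobenius ring, $G$ is compact and $X$ is extremally disconnected.
\end{corollary}

When $X$ is not compact, $RG$ has local units but no identity. Following \cite{BCGS26}, we call it \textit{categorically left self-injective} if every finitely generated projective unitary left module is injective in the category of unitary left modules. Equivalently, $RG1_U$ is injective for every compact open $U\subseteq X$. The corner $1_URG1_U$ is the Steinberg algebra of the groupoid $G|_U=\dom^{-1}(U)\cap\ran^{-1}(U)$, so the next result extends the classification to all ample groupoids.

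\begin{theorem}
\label{thm_corners}
The algebra $RG$ is categorically left self-injective if and only if $R(G|_U)$ is left self-injective for every non-empty compact open $U\subseteq X$.
\end{theorem}

\begin{proof}
Write $A=RG$ and $e=1_U$. We first observe that if $a\in Ae$ and $eAa=0$ then $a=0$. Indeed, given $\gamma$ with $\dom(\gamma)\in U$, choose a bisection $B$ through $\gamma^{-1}$ with range in $U$. Then $1_B\in eA$, and $a(\gamma)=(1_Ba)(\dom(\gamma))=0$.

Suppose that $Ae$ is injective, and let $c_iz=t_i$ be a consistent system over $eAe$. If $\sum_ib_ic_i=0$ with $b_i\in A$, then for $b\in eA$ we have $\sum_i(bb_ie)c_i=0$, and hence $b\sum_ib_it_i=0$. So $\sum_ib_it_i=0$ by the observation. Thus $c_i\mapsto t_i$ defines a homomorphism from a submodule of $Ae$ to $Ae$. It extends to right multiplication by an element of $eAe$, which solves the system.

Conversely, suppose that all the corners are left self-injective, and let $f=1_V$. The modules $Ae$ with $U\supseteq V$ generate the category of unitary modules. By Baer's criterion it is therefore enough to extend to $Ae$ each homomorphism $\theta\colon I\to Af$ with $I\subseteq Ae$. The restriction of $\theta$ to the left ideal $eI$ of $eAe$ is right multiplication by some $z\in eAe$, which we may replace by $zf$. For $c\in I$, the element $\theta(c)-cz$ lies in $Ae$ and is annihilated by $eA$, since $eAc\subseteq eI$. It is therefore zero, as required.
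\end{proof}

The following corollary was proved in \cite[Corollary 4.12]{BCGS26} when $R$ is infinite, $G$ is Hausdorff and $X$ is second countable.

\begin{corollary}
Suppose that $R$ is infinite or that $X$ is first countable. Then $RG$ is categorically left self-injective if and only if $R$ is left self-injective and $G$ is discrete with finite isotropy groups.
\end{corollary}

\begin{proof}
Convergent sequences in an extremally disconnected Hausdorff space are eventually constant \cite{Gle58}, so an infinite compact such space is not first countable. Under either hypothesis, Theorem~\ref{thm_main} shows that $R(G|_U)$ can be left self-injective only if $U$ is finite. The result now follows from Theorem~\ref{thm_corners} and the case of a finite unit space.
\end{proof}

\section{Non-Hausdorff examples}
\label{sec_examples}

Our first example shows that (S3) and (S4) are genuine restrictions, even for compact groupoids.

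\begin{example}
Let $X=\beta\mathbb N$, and let $T$ be a non-empty closed subset of $\beta\mathbb N\setminus\mathbb N$. Form $G$ from $X\times\mathbb Z/2\mathbb Z$ by identifying the two points over each $x\notin T$. Then $G$ is compact, $K=G$, and $\widehat K$ is the disjoint union of $X$ (the trivial characters) and $T$ (the sign characters). If $T$ is a single point then $\mathbb F_3G$ is self-injective but $\mathbb F_2G$ is not. If $T=\beta\mathbb N\setminus\mathbb N$, which is not extremally disconnected, then $RG$ is not self-injective for any $R$.
\end{example}

To show that $G$ need not be compact, we use a theorem of van Douwen \cite{vD93}: there is a countably infinite regular Hausdorff space $Z$, without isolated points, in which no point is a limit point of two disjoint sets.

For $S\subseteq Z$ let $S'$ be the set of limit points of $S$. Each point is a limit point of exactly one of $S$ and $Z\setminus S$, so $S'$ is clopen. Let $\mathcal N$ be the collection of sets $D$ with $D'=\emptyset$. Its members are closed and have dense complements. It contains all singletons, and is closed under subsets and finite unions, so it is a group under symmetric difference. Any limit point of $S\setminus S'$ or of $S'\setminus S$ would have to lie both in $S'$ and in its complement. Hence
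\begin{equation}
\label{eq_almost_clopen}
S\mathbin\triangle S'\in\mathcal N\qquad\text{for all }S\subseteq Z.
\end{equation}

Since $Z$ is countable and regular, disjoint closed subsets of $Z$ are separated by clopen sets. Thus $X=\beta Z$ is totally disconnected, and disjoint members of $\mathcal N$ have disjoint closures in $X$. Below, bars denote closures in $X$. Let $G$ be the quotient of $X\times\mathcal N$, with $\mathcal N$ discrete, in which $(x,D)$ and $(x,E)$ are identified when $x\notin\overline{D\mathbin\triangle E}$. This is an open condition on $x$, so $G$ is an ample bundle of groups over $X$. The image $B_D$ of $X\times\{D\}$ is a bisection, and every bisection is a finite disjoint union of sets $UB_D$ with $U\subseteq X$ clopen.

\begin{theorem}
\label{thm_noncompact}
The groupoid $G$ has compact unit space but is not compact. If $R$ is a finite ring in which $2$ is invertible then $RG\cong R^Z$. In particular $\mathbb F_3G$ is self-injective.
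\end{theorem}

\begin{proof}
For $D,E\in\mathcal N$ the sets $D\cap E$, $D\setminus E$ and $E\setminus D$ have disjoint closures, so a point of $\overline D\cap\overline E$ does not lie in $\overline{D\mathbin\triangle E}$. It follows that the fibre of $G$ at $x$ has order $2$ if $x\in\overline D$ for some $D\in\mathcal N$, and is trivial otherwise. When the fibre is non-trivial, write $g_x$ for its generator and put $\sigma(a)(x)=a(x)-a(g_x)$ for $a\in RG$.

Every $z\in Z$ has a non-trivial fibre, and $g_z\in B_D$ if and only if $z\in D$. As $Z\notin\mathcal N$, the open cover of $G$ by the $B_D$ has no finite subcover.

The map $a\mapsto\sigma(a)|_Z$ is a homomorphism of rings $RG\to R^Z$. It sends $1_U$ to $1_{U\cap Z}$ and $1_{B_D}$ to $1-2\cdot1_D$. Its image thus contains the characteristic functions of all clopen subsets of $Z$ and of all members of $\mathcal N$, and so, by \eqref{eq_almost_clopen}, of all subsets of $Z$. Since $R$ is finite, the map is surjective.

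Now suppose that $a=\sum_is_i1_{U_iB_{D_i}}$ is in the kernel, and let $E=\bigcup_iD_i$. Over a point outside $\overline E$, the function $a$ can be non-zero only at the unit. Hence $\varepsilon(a)$ agrees with $\sigma(a)$ on the dense set $Z\setminus E$, and so $\varepsilon(a)=0$ by (P3). In particular $a$ vanishes over $X\setminus\overline E$. Each $\overline{D_i}$ is clopen in $\overline E$, with complement $\overline{E\setminus D_i}$, so $\sigma(a)$ is locally constant on $\overline E$. It vanishes on $E$, and therefore on $\overline E$. For $x\in\overline E$ we now have $a(x)+a(g_x)=a(x)-a(g_x)=0$, and since $2$ is invertible we conclude that $a=0$.

Finally, $\mathbb F_3^Z$ is self-injective because it is a product of fields.
\end{proof}

\section{Remarks and open questions}
\label{sec_remarks}

Conditions (S2) and (S4) do not mention $R$. Once $X$ is infinite, the coefficient ring therefore matters only through being finite and quasi-Frobenius and through the primes dividing its characteristic.

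Theorem~\ref{thm_noncompact} shows that (S4) cannot be traded for a condition which includes compactness of $G$, but we have not tried to list all the bundles which satisfy it. In our non-compact example the unit space is a compact open subgroupoid of index at most $2$ in every fibre. We do not know whether a groupoid satisfying (S2)--(S4) for some $R$ always has a compact open subgroupoid with this property.

Our necessary conditions were obtained from infinite systems of equations. Requiring only finite consistent systems to be solvable gives the weaker notion of FP-injectivity, to which these arguments do not apply. It would be interesting to know which Steinberg algebras have this property.

\end{document}
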